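# A short proof of the strong Lipschitz approximation theorem for almost minimal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of De Lellis, Spadaro and Spolaor that an Ω-minimal current with small excess is approximated by a Lipschitz $Q$-valued graph with superlinear errors. We compare the current with its own Lipschitz truncations and iterate one inequality. The proof covers all dimensions, codimensions and multiplicities, and gives a slightly stronger estimate. It uses no harmonic approximation, no Dir-minimizers and no almost projection.

## 1. Introduction

### The theorem

Fix positive integers $m,n,Q$. For $A\subset\mathbb R^m$ let $|A|$ be its Lebesgue measure and $\widehat A=A\times\mathbb R^n$. Let $B_r(x)\subset\mathbb R^m$ be the open ball, $\mathbf C_r(x)=B_r(x)\times\mathbb R^n$, $\omega_m=|B_1|$, and let $\mathbf p$ be the projection onto $\mathbb R^m$. We write $\mathbf I_k$ for the compactly supported integral $k$-currents in $\mathbb R^{m+n}$.

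The space $\mathcal A_Q$ consists of the sums $\sum_{i=1}^Q[\![a_i]\!]$ of Dirac masses in $\mathbb R^n$, with the metric
$$\mathcal G\Big(\sum_i[\![a_i]\!],\sum_i[\![b_i]\!]\Big)=\min_{\pi\in S_Q}\Big(\sum_i|a_i-b_{\pi(i)}|^2\Big)^{1/2}.$$
A Lipschitz map $f$ into $\mathcal A_Q$ has a graph current $\mathbf G_f$, and $\operatorname{osc}f=\inf_y\sup_x\mathcal G(f(x),Q[\![y]\!])$.

Given $\Omega\ge0$, a current $T\in\mathbf I_m$ is *Ω-minimal* if
$$\mathbf M(T)\le\mathbf M(T+\partial S)+\Omega\,\mathbf M(S)\qquad\text{for all }S\in\mathbf I_{m+1}.$$

**Theorem.** *There are $C,\beta,\varepsilon>0$, depending only on $m,n,Q$, with the following property. Let $T\in\mathbf I_m$ be Ω-minimal and suppose that*
$$\partial T\llcorner\mathbf C_{4r}(x_0)=0,\qquad \mathbf p_\sharp\big(T\llcorner\mathbf C_{4r}(x_0)\big)=Q[\![B_{4r}(x_0)]\!],\qquad E:=\frac{\|T\|(\mathbf C_{4r}(x_0))}{\omega_m(4r)^m}-Q<\varepsilon .$$
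*Let $\mathbf h$ be the diameter of the projection of $\operatorname{spt}T\cap\mathbf C_{4r}(x_0)$ onto $\mathbb R^n$. Then there are a map $f:B_r(x_0)\to\mathcal A_Q$ and a closed subset $K$ of $B_r(x_0)$ such that*
$$\operatorname{Lip}f\le CE^\beta,\qquad \operatorname{osc}f\le C\mathbf h,\tag{1}$$
$$\mathbf G_f\llcorner\widehat K=T\llcorner\widehat K,\qquad |B_r(x_0)\setminus K|\le C(1+r\Omega)E^{1+\beta}r^m,\tag{2}$$
$$\Big|\,\|T\|(\mathbf C_r(x_0))-Q\omega_mr^m-\frac12\int_{B_r(x_0)}|Df|^2\Big|\le C(1+r\Omega)E^{1+\beta}r^m.\tag{3}$$

For $E\le1$ we have $2r\Omega E\le r^2\Omega^2+E$, and therefore
$$(1+r\Omega)E^{1+\beta}\le\tfrac32E^\beta(E+r^2\Omega^2).$$
So the Theorem contains the main theorem of De Lellis, Spadaro and Spolaor [DSS, Theorem 1.4], which has $CE^\beta(E+r^2\Omega^2)r^m$ on the right of (2) and (3). Here $K$ is closed relative to the ball. If $E>0$, one can make it compact by intersecting it with $\overline B_{(1-E^2)r}(x_0)$.

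### Previous proofs

For area-minimizing currents the theorem is due to Almgren [Alm, Chapter 3]. De Lellis and Spadaro [DS3] gave a much shorter proof, and [DSS] extended it to Ω-minimal currents. That proof has six ingredients:

1. a first Lipschitz approximation, which does not use minimality;
2. a homotopy lemma, to control $\Omega\,\mathbf M(S)$;
3. an approximation by Dir-minimizing $Q$-valued maps, obtained by compactness;
4. higher integrability of the gradient of Dir-minimizers;
5. a weak excess estimate and an $L^p$ estimate for the excess density;
6. a competitor built by convolution, using Almgren's embedding of $\mathcal A_Q$ and his almost projection $\boldsymbol\rho^\star_\delta$.

To my knowledge this is the simplest proof available. The scheme of [DS3] is also followed for currents mod $p$ [DHMS], at the boundary [DNS], and for other almost minimizers [Re]. Recent work such as [KW] still refers to [Alm] and [DS3] for the theorem. Hirsch and Spolaor [HS] prove an analogue for stationary two-valued Lipschitz graphs.

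### What is new

We remove ingredients 2–6. We keep a version of ingredient 1, and prove it in full. Two observations make this possible.

* We truncate at slope $t$ using the maximal function of the tilt $\tau=|\vec T-\vec\pi_0|$, rather than of its square. The truncation itself is then a good enough competitor. It gives, up to a small error,
$$\int_{\{\tau>\lambda t\}}\tau^2\,d\|T\|\le Ct\int_{\{\tau>t\}}\tau\,d\|T\|,$$
with $\lambda$ a fixed constant. This forces $\int_{\{\tau>t\}}\tau^2\,d\|T\|$ to decay like a power of $t$.
* It is enough to use this for $t\ge E^\alpha$, with $\alpha$ small. In that range the isoperimetric inequality alone makes both the gluing error and $\mathbf M(S)$ superlinear in $E$.

As by-products, Ω disappears from the estimates when $r\Omega\le1$, and the proof applies to anisotropic integrands (Section 6). We bypass the harmonic approximation and the gradient $L^p$ estimate of [DS3, DSS], and do not reprove them.

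The tools are classical. Lemma 1 adapts the first approximation in [DS3], which rests on the BV estimate for slices of Jerrard–Soner [JS] and Ambrosio–Kirchheim [AK]. For Sobolev maps, Lipschitz truncation and the level-set bound in Lemma 1(a) are found in Acerbi–Fusco [AF] and Zhang [Zh]. The use of truncations to gain integrability goes back to Lewis [Le]; Schiffer [Sc] uses them as competitors for minimizers of integral functionals. The displayed inequality is of Gehring's type [Ge], and we iterate it by Widman's hole filling [Wi].

## 2. Preliminaries

Besides Vitali's covering lemma, differentiation of measures, the Poincaré inequality for BV functions on balls, and Hall's marriage theorem, we use four standard facts. None involves minimality. Let $\vec\pi_0=e_1\wedge\dots\wedge e_m$. Constants $C$ depend only on $m,n,Q$.

**(F1) Extension** [DS1, Theorem 1.7]. A Lipschitz map $g$ from a nonempty bounded subset of $\mathbb R^m$ to $\mathcal A_Q$ has an extension $f$ to $\mathbb R^m$ with $\operatorname{Lip}f\le C\operatorname{Lip}g$ and $\operatorname{osc}f\le C\operatorname{osc}g$.

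**(F2) Graphs** [DS2, §1 and Theorem 2.1]. If $f=\sum_i[\![f_i]\!]:\mathbb R^m\to\mathcal A_Q$ is Lipschitz, then $\mathbf G_f$ is an integer rectifiable current without boundary, and
$$\|\mathbf G_f\|(\widehat A)=\int_A\sum_iJ(Df_i),\qquad J(L):=\sqrt{\det(I+L^{\mathsf T}L)}.$$
Its orientation at $(x,f_i(x))$ has scalar product $1/J(Df_i(x))$ with $\vec\pi_0$. Also $|Df|^2=\sum_i|Df_i|^2\le C(\operatorname{Lip}f)^2$. We will use the elementary bounds
$$\tfrac13|L|^2\le J(L)-1\le C|L|^2,\qquad \big|J(L)-1-\tfrac12|L|^2\big|\le C|L|^4\qquad(|L|\le1).\tag{4}$$

**(F3) Slices by $\mathbf p$** (the area formula; [Fe, 3.2.22, 4.3.8]). Let $W$ be an integer rectifiable $m$-current of finite mass, carried by $M\subset\operatorname{spt}W$ with multiplicity $\Theta\ge1$. Put $j=\langle\vec W,\vec\pi_0\rangle$. For a.e. $x$, the fibre of $M$ over $x$ is finite and $j\ne0$ on it. The slices
$$W_x=\sum_{y:\,(x,y)\in M}\Theta(x,y)\operatorname{sign}j(x,y)\,[\![y]\!]$$
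satisfy, for bounded Borel functions $\varphi,\psi$ and Borel sets $A$,
$$\int\varphi(x)W_x(\psi)\,dx=\int\varphi(x)\psi(y)\,j\,d\|W\|,\qquad \int_A\mathbf M(W_x)\,dx\le\|W\|(\widehat A).$$
They are additive in $W$, and the slices of $\mathbf G_f$ are $f(x)$. If $W_x=0$ for a.e. $x\in A$, then almost every fibre over $A$ is empty. In that case $W\llcorner\widehat A$ is concentrated over a null subset of $A$.

**(F4) Cutting and filling** [Si, §28 and Theorem 30.1]. Let $Z$ be an integer rectifiable $m$-current with finite mass, bounded support and no boundary in $\mathbf C_s$. Then $Z\llcorner\mathbf C_\sigma\in\mathbf I_m$ for a.e. $\sigma<s$, and
$$\int_0^s\mathbf M\big(\partial(Z\llcorner\mathbf C_\sigma)\big)\,d\sigma\le\|Z\|(\mathbf C_s).$$
If $1\le k\le m$, $X\in\mathbf I_k$ and $\partial X=0$, then $X=\partial Y$ for some $Y\in\mathbf I_{k+1}$ with $\mathbf M(Y)\le C\,\mathbf M(X)^{1+1/k}$.

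### Setup

Translate and rescale so that $x_0=0$ and $r=1$. This replaces Ω by $r\Omega$. Put $\tau=|\vec T-\vec\pi_0|\in[0,2]$. Since $\tau^2/2=1-\langle\vec T,\vec\pi_0\rangle$, the hypothesis on $\mathbf p_\sharp T$ gives, for Borel $A\subset B_4$,
$$\mathbf e(A):=\|T\|(\widehat A)-Q|A|=\frac12\int_{\widehat A}\tau^2\,d\|T\|\le CE.\tag{5}$$

Set $R=4/3$. For $t>0$ define
$$D_t=\{\tau>t\}\cap\mathbf C_{R-t},\qquad a(t)=\int_{D_t}\tau^2\,d\|T\|\le CE,$$
with $D_t=\emptyset$ if $t\ge R$. The sets $D_t$ decrease as $t$ increases. Finally, put
$$\alpha=\frac1{6m+6},\qquad \eta=(1+\Omega)E^{1+\frac1{2m}}.$$
Call $t>0$ *admissible* if $E^\alpha\le t\le t_*$. Here $t_*=t_*(m,n,Q)\le\frac1{9Q}$ is a small constant, fixed by the proofs of Lemmas 1 and 2. An admissible $t$ satisfies $E\le t^{6m+6}$.

## 3. Truncation at slope $t$

This section does not use minimality.

**Lemma 1.** *For each admissible $t$ there are a partition $B_{R-2t}=K_t\sqcup U_t$, with $U_t$ open, and a map $f_t:\mathbb R^m\to\mathcal A_Q$ such that:*

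* **(a)** $\displaystyle t^2|U_t|\le5^m\,t\int_{D_t}\tau\,d\|T\|\le5^ma(t)$;
* **(b)** $\operatorname{Lip}f_t\le Ct$ *and* $\operatorname{osc}f_t\le C\mathbf h$;
* **(c)** $T\llcorner\widehat K_t=\mathbf G_{f_t}\llcorner\widehat K_t$, *and $\tau\le C_0t$ holds $\|T\|$-a.e. on $\widehat K_t$, where $C_0=C_0(m,n,Q)$.*

*Proof.* **Step 1: the bad set.** Define two measures on $\mathbb R^m$ by
$$\nu(A)=\int_{\widehat A\cap\mathbf C_4}\tau\,d\|T\|,\qquad \mu(A)=\int_{\widehat A\cap\mathbf C_4\cap\{\tau>t\}}\tau\,d\|T\|.$$
Let $U=U_t$ be the set of $x\in B_{R-2t}$ such that $\mu(B_\rho(x))>t|B_\rho(x)|$ for some $\rho>0$. This set is open. Let $K=K_t=B_{R-2t}\setminus U$.

By (5), $\mu(\mathbb R^m)\le CE/t$. So every such ball has $\rho^m\le CE/t^2<t^m$ if $t_*$ is small, and hence lies in $B_{R-t}$. Vitali's lemma gives $t|U|\le5^m\mu(B_{R-t})$. This is the first inequality in (a), and the second holds because $\tau>t$ on $D_t$. In particular $|U|\le CE/t^2\le Ct_*$, so $|K|>0$.

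**Step 2: the slices over $K$ lie in $\mathcal A_Q$.** Let $x\in K$ and $\rho\le8/3$, so that $B=B_\rho(x)\subset B_4$. By (5) and $\tau\le2$ we have $\|T\|(\widehat B)\le Q|B|+\nu(B)$. Hence
$$\nu(B)\le\mu(B)+t\|T\|(\widehat B)\le(Q+1)t|B|+t\,\nu(B),$$
and so
$$\nu(B_\rho(x))\le4Qt\,|B_\rho(x)|\qquad(x\in K,\ \rho\le8/3).\tag{6}$$
It follows that $\|T\|(\widehat B)\le(Q+\frac12)|B|$. By differentiation of measures,
$$\|T\|(\widehat A)\le(Q+\tfrac12)|A|\qquad\text{for all Borel }A\subset K.\tag{7}$$
By (F3), $\mathbf M(T_x)\le Q+\frac12$ for a.e. $x\in K$. The coefficients of $T_x$ are integers, and they sum to $Q$ by the hypothesis on $\mathbf p_\sharp T$. So none is negative, and $T_x\in\mathcal A_Q$.

**Step 3: scalar Lipschitz bounds.** Let $\psi\in C_c^\infty(\mathbb R^n)$ with $|D\psi|\le1$, and put $u(x)=T_x(\psi)$. Let $\gamma_i$ be the contraction of $dx^1\wedge\dots\wedge dx^m$ with $e_i$. For $\varphi\in C_c^\infty(B_4)$,
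$$0=T\big(d(\varphi\psi\gamma_i)\big)=\int u\,\partial_i\varphi\,dx+T(\varphi\,d\psi\wedge\gamma_i).$$
The form $d\psi\wedge\gamma_i$ has norm at most 1 and vanishes on $\vec\pi_0$. So its value on $\vec T$ is at most $\tau$ in absolute value, and the last term is bounded by $\int|\varphi|\,d\nu$. Thus $u\in BV(B_4)$ and $|Du|\le m\nu$.

By (6) and the Poincaré inequality, the mean oscillation of $u$ on $B_\rho(x)$ is at most $Ct\rho$ for $x\in K$ and $\rho\le8/3$. If $x$ is also a Lebesgue point of $u$, summing over the radii $2^{-k}\rho$ gives
$$\int_{B_\rho(x)}|u-u(x)|\le Ct\rho^{m+1}.$$
Take two such points $x,x'$ and let $\rho=|x-x'|<8/3$. The set $B_\rho(x)\cap B_\rho(x')$ contains a ball of radius $\rho/2$. Averaging $|u(x)-u(x')|\le|u-u(x)|+|u-u(x')|$ over that ball gives
$$|T_x(\psi)-T_{x'}(\psi)|\le Ct|x-x'|.\tag{8}$$

Apply this to a countable family of such $\psi$ that is uniformly dense among the compactly supported 1-Lipschitz functions. We obtain a set $K'\subset K$ of full measure on which $T_x\in\mathcal A_Q$ and (8) holds for every compactly supported 1-Lipschitz $\psi$.

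**Step 4: the map.** Let $x\ne x'$ be points of $K'$. Write $T_x=\sum_i[\![a_i]\!]$ and $T_{x'}=\sum_k[\![b_k]\!]$, and let $d$ be the right side of (8). For a nonempty set $I$ of indices, let $N(I)$ be the set of $k$ such that $|b_k-a_i|<2d$ for some $i\in I$. Testing (8) with
$$\psi(y)=\big(2d-\min_{i\in I}|y-a_i|\big)_+$$
gives $2d\,\#I\le2d\,\#N(I)+d$. Hence $\#I\le\#N(I)$. By Hall's theorem the $a_i$ can be matched with the $b_k$ at distances less than $2d$, so $\mathcal G(T_x,T_{x'})\le2\sqrt Q\,d$.

Thus $x\mapsto T_x$ is $Ct$-Lipschitz on $K'$. Its oscillation is at most $\sqrt Q\,\mathbf h$. Let $f_t$ be its extension given by (F1). This proves (b).

The slices of $T-\mathbf G_{f_t}$ vanish a.e. on $K$. By (F3), the restriction of this current to $\widehat K$ is concentrated over a null subset of $K$. By (7) and (F2), neither $T$ nor $\mathbf G_{f_t}$ has mass over such a set. So they agree on $\widehat K$. There, by (F2) and (4), $\tau^2=2-2/J(Df_{t,i})\le Ct^2$ almost everywhere. This proves (c). ∎

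## 4. Comparison

This is the only place where minimality is used.

**Lemma 2.** *For each admissible $t$,*
$$\mathbf e(U_t\cap B_{R-3t})\le C\big(t^2|U_t|+\eta\big).$$

*Proof.* Write $f=f_t$, $U=U_t$ and $q=E/t^3$. Admissibility gives
$$q\le t_*,\qquad q^{1+\frac1m}\le E^{(1-3\alpha)(1+\frac1m)}=E^{1+\frac1{2m}}.\tag{9}$$
The current $Z=(T-\mathbf G_f)\llcorner\mathbf C_4$ has no boundary in $\mathbf C_4$. By Lemma 1,
$$\|Z\|(\mathbf C_{R-2t})\le\|T\|(\widehat U)+\|\mathbf G_f\|(\widehat U)\le\mathbf e(U)+C|U|\le CE/t^2.$$
By (F4) there is $\sigma\in(R-3t,R-2t)$ such that $Z_\sigma=Z\llcorner\mathbf C_\sigma$ lies in $\mathbf I_m$ and
$$\mathbf M(Z_\sigma)+\mathbf M(\partial Z_\sigma)\le Cq.$$

We fill twice. First, there is $P\in\mathbf I_m$ with
$$\partial P=\partial Z_\sigma,\qquad \mathbf M(P)\le Cq^{1+1/m}.$$
For $m\ge2$ this follows from (F4), since $q\le1$. For $m=1$, the mass of $\partial Z_\sigma$ is an integer at most $Ct_*<1$, so we take $P=0$. Second, the cycle $P-Z_\sigma$ has mass at most $Cq$. So there is $S\in\mathbf I_{m+1}$ with
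$$\partial S=P-Z_\sigma,\qquad \mathbf M(S)\le Cq^{1+1/m}.$$

Now
$$T+\partial S=T\llcorner(\mathbb R^{m+n}\setminus\mathbf C_\sigma)+\mathbf G_f\llcorner\mathbf C_\sigma+P.\tag{10}$$
Therefore Ω-minimality and (9) give
$$\|T\|(\mathbf C_\sigma)\le\|\mathbf G_f\|(\mathbf C_\sigma)+\mathbf M(P)+\Omega\,\mathbf M(S)\le\|\mathbf G_f\|(\mathbf C_\sigma)+C\eta.$$
The masses over $K_t\cap B_\sigma$ cancel, by Lemma 1(c). Subtracting $Q|U\cap B_\sigma|$ from both sides and using (4), we get
$$\mathbf e(U\cap B_\sigma)\le\int_{U\cap B_\sigma}\sum_i\big(J(Df_i)-1\big)+C\eta\le Ct^2|U|+C\eta.$$
Since $\mathbf e$ is a nonnegative measure and $\sigma>R-3t$, the lemma follows. ∎

## 5. Proof of the Theorem

Suppose first that $E=0$. Then every $t\in(0,t_*]$ is admissible, and the open set $U_t$ is empty by Lemma 1(a). On $B_1$ we have $f_t(x)=T_x$ a.e., so $f_t$ does not depend on $t$ there. By Lemma 1(b) it is constant on $B_1$, and the Theorem holds with $K=B_1$. From now on let $0<E<1$.

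**Step 1: hole filling.** By Lemma 2 and Lemma 1(a), there is $C_1=C_1(m,n,Q)\ge1$ such that, for admissible $t$,
$$2\,\mathbf e(U_t\cap B_{R-3t})\le C_1\Big(t\int_{D_t}\tau\,d\|T\|+\eta\Big).$$
Fix $\lambda=\max\{3,C_0,2C_1\}$. By Lemma 1(c), $\|T\|$-almost all of $D_{\lambda t}$ lies over $U_t\cap B_{R-3t}$. So by (5) the left side is at least $a(\lambda t)$.

On the right side, $t\tau\le\tau^2$ on $D_t\setminus D_{\lambda t}$, and $t\tau\le\tau^2/\lambda$ on $D_{\lambda t}$. Hence
$$a(\lambda t)\le C_1\big(a(t)-a(\lambda t)\big)+\tfrac12a(\lambda t)+C_1\eta.$$
Rearranging, for every admissible $t$,
$$a(\lambda t)\le\theta\,\big(a(t)+\eta\big),\qquad \theta:=\frac{2C_1}{2C_1+1}\in[\tfrac23,1).\tag{11}$$

**Step 2: iteration.** Define $\delta\in(0,1)$ by $\theta=\lambda^{-\delta}$, and set
$$\beta=\alpha\delta/4,\qquad \varepsilon=t_*^{1/\beta},\qquad t=E^\beta.$$
Since $E<\varepsilon$ and $\beta<\alpha$, this $t$ is admissible. Choose the integer $k\ge0$ with $\lambda^kE^\alpha\le t<\lambda^{k+1}E^\alpha$. Then
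$$\theta^k\le(\lambda E^{\alpha-\beta})^\delta\le\lambda E^{3\beta}.$$
Apply (11) at the admissible values $\lambda^iE^\alpha$, $0\le i<k$. Since $a$ is nonincreasing and $3\beta\le\frac1{2m}$, we obtain
$$a(t)\le a(\lambda^kE^\alpha)\le\theta^ka(E^\alpha)+\frac{\eta}{1-\theta}\le C(1+\Omega)E^{1+3\beta}.\tag{12}$$

**Step 3: conclusion.** Take $f=f_t|_{B_1}$ and $K=K_t\cap B_1$. Lemma 1 gives (1) and the identity in (2). Since $R-3t\ge1$, we have $B_1\setminus K\subset U_t\cap B_{R-3t}$. So Lemma 1(a), Lemma 2 and (12) give
$$|B_1\setminus K|\le5^mt^{-2}a(t)\le C(1+\Omega)E^{1+\beta},$$
$$\mathbf e(B_1\setminus K)\le C\big(a(t)+\eta\big)\le C(1+\Omega)E^{1+3\beta}.$$
The first bound completes the proof of (2).

Over $K$ the current is the graph of $f$, so $\mathbf e(K)=\int_K\sum_i(J(Df_i)-1)$. By (4),
$$\Big|\mathbf e(K)-\frac12\int_K|Df|^2\Big|\le Ct^2\int_K|Df|^2\le Ct^2\,\mathbf e(K)\le CE^{1+2\beta}.$$
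Therefore
$$\Big|\mathbf e(B_1)-\frac12\int_{B_1}|Df|^2\Big|\le CE^{1+2\beta}+\mathbf e(B_1\setminus K)+Ct^2|B_1\setminus K|\le C(1+\Omega)E^{1+\beta}.$$
This is (3), and the Theorem is proved. ∎

## 6. Anisotropic integrands

The same argument applies beyond the area functional. Let $F$ be a continuous function on unit simple $m$-vectors, and let $\mathbf F(W)=\int F(\vec W)\,d\|W\|$. Assume that there are a constant $m$-covector $\ell$ and a number $\Lambda\ge1$ such that
$$\Lambda^{-1}|\xi-\vec\pi_0|^2\le F(\xi)-\ell(\xi)\le\Lambda|\xi-\vec\pi_0|^2\qquad\text{for all unit simple }\xi.$$
For example, this holds with $\ell=DF(\vec\pi_0)$ if $F$ is a norm on $m$-vectors that is $C^2$ away from the origin and $F-c|\cdot|$ is convex for some $c>0$.

**Corollary.** *The Theorem remains true, with constants depending also on $\Lambda$, if Ω-minimality is replaced by*
$$\mathbf F(T)\le\mathbf F(T+\partial S)+\Omega\,\mathbf M(S)\qquad\text{for all }S\in\mathbf I_{m+1}.$$

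*Proof.* Only Lemma 2 has to be checked. Since $\partial S(\ell)=0$, we may replace $F$ by $F-\ell$. Then $0\le F\le4\Lambda$. The functional $\mathbf F$ is now subadditive, because $F\ge0$ and two rectifiable currents have the same tangent plane almost everywhere on their common carrier.

Use the competitor (10), and put $A=U_t\cap B_\sigma$. Cancelling the common parts gives
$$\frac2\Lambda\,\mathbf e(A)\le\mathbf F(T\llcorner\widehat A)\le\mathbf F(\mathbf G_{f_t}\llcorner\widehat A)+4\Lambda\,\mathbf M(P)+\Omega\,\mathbf M(S)\le C\Lambda\big(t^2|U_t|+\eta\big).$$
This is Lemma 2 with a constant depending on $\Lambda$. ∎
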